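\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Pm}{\mathcal{P}^m}
\newcommand{\MK}{\mathcal{MK}^2_{2}}
\newcommand{\MKm}{\mathcal{MK}^2_{2,m}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Opt}{Opt}

\begin{document}

\title[Uniqueness in multi-marginal partial transport]{A short proof of uniqueness for the multi-marginal optimal partial transport problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kitagawa and Pass proved that the partial barycenter of finitely many absolutely continuous measures, and with it the optimal multi-marginal partial transport plan, is unique once the transported mass is at least the common mass of the marginals. We give a short proof which needs nothing from transport theory beyond Brenier's theorem. Each partial plan is completed by leaving the unused mass where it is. The completed plans are unique by an averaging argument, and the partial barycenter is the minimum of their target measures. The method also shows that the optimal cost is strictly convex in the transported mass, and it applies to other cost functions.
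\end{abstract}
\maketitle

\section{Introduction}

Our measures are finite, positive and Borel. Outside Section~\ref{sec:costs} they live on Euclidean spaces and have finite second moment, and absolute continuity refers to Lebesgue measure. The total mass of $\mu$ is $\M(\mu)$, the $j$th coordinate projection is $\pi_j$, and $\nu\leq\mu$ means that $\nu(E)\leq\mu(E)$ for all Borel sets $E$. Any measures $\eta_1,\ldots,\eta_N$ have a largest common submeasure $\bigwedge_j\eta_j$, whose density with respect to $\sum_j\eta_j$ is the minimum of the densities of the $\eta_j$. When the $\eta_j$ are absolutely continuous, one may use Lebesgue densities instead.

We start from the classical problem. For a measure $\gamma$ on $\R^n\times\R^n$ put $\C_2(\gamma):=\int|x-y|^2\,\gamma(dx,dy)$, and for measures $\mu$, $\eta$ on $\R^n$ of equal mass put
\begin{equation}\label{OT}\tag{OT}
\MK(\mu,\eta):=\min\{\C_2(\gamma)\mid (\pi_1)_\#\gamma=\mu,\ (\pi_2)_\#\gamma=\eta\}.
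\end{equation}
The set of minimizers is denoted by $\Opt(\mu,\eta)$. We will use Brenier's theorem (\cite{Bre91,McC95}, see \cite[Theorem 2.12]{Vil03}) in the following form:
\begin{quote}
\emph{If $\mu$ is absolutely continuous, every $\gamma\in\Opt(\mu,\eta)$ is concentrated on the graph $\{(x,T(x))\}$ of a Borel map $T:\R^n\to\R^n$.}
\end{quote}

In the \emph{partial} problem only an amount $m$ of mass has to be moved, where $0\leq m\leq\min\{\M(\mu),\M(\nu)\}$:
\begin{equation}\label{OTm}\tag{$\mathrm{OT}_m$}
\MKm(\mu,\nu):=\min\{\C_2(\gamma)\mid (\pi_1)_\#\gamma\leq\mu,\ (\pi_2)_\#\gamma\leq\nu,\ \M(\gamma)=m\}.
\end{equation}
Its set of minimizers is denoted by $\Opt_m(\mu,\nu)$. Both minima are attained, by weak compactness. For absolutely continuous measures, uniqueness in \eqref{OTm} was proved by Caffarelli and McCann \cite{CM10} under a separation hypothesis, and by Figalli \cite{Fig10} whenever $m\geq\M(\mu\wedge\nu)$; see also \cite{ABCM11}.

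In another direction, Gangbo and \'Swi\k{e}ch \cite{GS98} studied couplings $\sigma$ of $N$ prescribed marginals which minimize
\[
\C(\sigma):=\int_{(\R^n)^N}c\,d\sigma,\qquad c(x_1,\ldots,x_N):=\sum_{j\neq k}|x_j-x_k|^2,
\]
the sum being over ordered pairs. Agueh and Carlier \cite{AC11} related this problem to barycenters of measures. Kitagawa and Pass \cite{KP15} introduced partial versions of both. Given measures $\mu_1,\ldots,\mu_N$ on $\R^n$ and $0\leq m\leq\min_j\M(\mu_j)$, the \emph{multi-marginal optimal partial transport problem} is
\begin{equation}\label{MMm}\tag{$\mathrm{MM}_m$}
\min\{\C(\sigma)\mid (\pi_j)_\#\sigma\leq\mu_j\text{ for all }j,\ \M(\sigma)=m\},
\end{equation}
and a \emph{partial barycenter} is a minimizer in
\begin{equation}\label{BCm}\tag{$\mathrm{BC}_m$}
\min_{\nu\in\Pm}F(\nu),\qquad F(\nu):=\sum_{j=1}^N\MKm(\mu_j,\nu),
\end{equation}
where $\Pm$ is the set of measures on $\R^n$ of mass $m$. Observe that for $\nu\in\Pm$, every plan admissible in $\MKm(\mu_j,\nu)$ has second marginal exactly $\nu$.

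The two problems are linked by the following version of \cite[Proposition 1.1]{KP15}, in which the $\mu_j$ need not be absolutely continuous. Let $A(x_1,\ldots,x_N):=\frac1N\sum_jx_j$.

\begin{prop}[Connection between the two problems]\label{prop:connection}
Suppose that $\nu$ is a minimizer in \eqref{BCm} and that $\gamma_j\in\Opt_m(\mu_j,\nu)$ for $1\leq j\leq N$. Then $\gamma_j=(S_j\times\Id)_\#\nu$ for some Borel maps $S_j$, and $(S_1,\ldots,S_N)_\#\nu$ solves \eqref{MMm}. Every solution $\sigma$ of \eqref{MMm} arises in this way, with $\nu=A_\#\sigma$ and $\gamma_j=(\pi_j\times A)_\#\sigma$.
\end{prop}

The purpose of this note is to give a short proof of the main theorem of Kitagawa and Pass and of its corollary \cite[Theorem 1.2 and Corollary 1.3]{KP15}.

\begin{thm}[Uniqueness of the partial barycenter]\label{thm:main}
Let $\mu_1,\ldots,\mu_N$ be absolutely continuous, put $\mu_\wedge:=\bigwedge_j\mu_j$, and suppose that
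\[
\M(\mu_\wedge)\leq m\leq\min_{1\leq j\leq N}\M(\mu_j).
\]
Then \eqref{BCm} has exactly one minimizer $\nu\in\Pm$. Moreover, each set $\Opt_m(\mu_j,\nu)$ consists of a single plan.
\end{thm}

\begin{cor}\label{cor:main}
For the same $\mu_j$ and $m$, problem \eqref{MMm} has exactly one solution.
\end{cor}

The lower bound on $m$ is sharp: if $0<m<\M(\mu_\wedge)$, then $F$ vanishes on every submeasure of $\mu_\wedge$ of mass $m$. For $N=2$ the corollary is Figalli's uniqueness theorem.

The difficulty is that the summands of $F$, although convex along linear interpolations, need not be strictly convex. The proof in \cite{KP15}, which is the only earlier one we know, analyzes the cases of equality. It uses the absolute continuity of barycenters and Figalli's structure theory for \eqref{OTm}, and then builds a better competitor by exchanging mass between two carefully chosen sets. The corollary is deduced with the help of the uniqueness theorems of \cite{Fig10} and \cite{GS98}. We need none of these steps. Instead, we change the unknown so that strict convexity is restored.

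\subsection{Interpretation of the argument}
As in \cite{KP15}, think of $\mu_j$ as the output of the mines of the $j$th resource, and of $\nu$ as a distribution of factories, each of which needs all $N$ resources. Let $\eta_j$ record where \emph{all} of the $j$th resource lies after shipping, including the part which never leaves the mine. The largest distribution of factories that these stocks can supply is $\bigwedge_j\eta_j$. This suggests the problem
\[
\min\Big\{\sum_{j=1}^N\MK(\mu_j,\eta_j)\ \Big|\ \M(\eta_j)=\M(\mu_j)\text{ for all }j,\ \ \M\Big(\bigwedge_j\eta_j\Big)\geq m\Big\}.
\]
Here a strictly convex functional is minimized over a convex set, so the optimal stocks are unique. If they could supply more than $m$, we could scale down all shipments and pay less. Hence they determine the factories: $\nu=\bigwedge_j\eta_j$.

The individual ingredients are known. Completing a partial plan by putting the unused mass on the diagonal is Figalli's idea \cite[Proposition 2.4]{Fig10}. Related reformulations of the two marginal problem by addition of mass, and the rescaling of partial plans, appear in \cite{NCG23}. Strict convexity of $\MK(\mu,\cdot)$ is a standard consequence of Brenier's theorem (see \cite[Proposition 7.19]{San15}), and is used for ordinary barycenters in \cite{KimP17}. Kitagawa and Pass showed that Figalli's completion can fail to be optimal when it is applied to the $N$-marginal plan \cite[Remark 4.2]{KP15}. Our observation is that one should complete each of the $N$ two marginal plans separately, and then recover $\nu$ as the minimum of their targets.

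\subsection{Organization of the paper}
Section~\ref{sec:connection} proves Proposition~\ref{prop:connection}, which is needed only to pass from \eqref{BCm} to \eqref{MMm}. The whole proof of Theorem~\ref{thm:main} is in Section~\ref{sec:uniqueness} and can be read independently. Section~\ref{sec:convexity} concerns the dependence of the optimal cost on $m$, and Section~\ref{sec:costs} treats other cost functions.

\section{Connection between the multi-marginal problem and the partial barycenter}\label{sec:connection}

We follow the gluing argument of Carlier and Ekeland \cite{CE10} and Agueh and Carlier \cite{AC11}. Gluing independently has the advantage of showing directly that no mass is split when it leaves a barycenter. For discrete measures, a property of this kind was proved in \cite{ABM16}.

\begin{proof}[Proof of Proposition~\ref{prop:connection}]
For $x=(x_1,\ldots,x_N)\in(\R^n)^N$ and $y\in\R^n$, expanding the squares gives
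\begin{equation}\label{eq:variance}
\sum_{j=1}^N|x_j-y|^2=\frac{c(x)}{2N}+N|A(x)-y|^2.
\end{equation}
If $\sigma$ is admissible in \eqref{MMm}, then $(\pi_j\times A)_\#\sigma$ is admissible in $\MKm(\mu_j,A_\#\sigma)$, and so
\begin{equation}\label{eq:down}
F(A_\#\sigma)\leq\sum_{j=1}^N\C_2\big((\pi_j\times A)_\#\sigma\big)=\frac{\C(\sigma)}{2N}.
\end{equation}
In the other direction, take $\nu\in\Pm$ and $\gamma_j\in\Opt_m(\mu_j,\nu)$. Disintegrate $\gamma_j(dx_j,dy)=\gamma_j^y(dx_j)\,\nu(dy)$ and set $P^y:=\gamma_1^y\otimes\cdots\otimes\gamma_N^y$. The measure $\sigma:=\int P^y\,\nu(dy)$ is admissible in \eqref{MMm}, and by \eqref{eq:variance},
\begin{equation}\label{eq:up}
F(\nu)=\frac{\C(\sigma)}{2N}+N\iint|A(x)-y|^2\,P^y(dx)\,\nu(dy).
\end{equation}
Together, \eqref{eq:down} and \eqref{eq:up} show that the optimal value in \eqref{MMm} is $2N\inf F$.

If $\nu$ minimizes $F$, it follows that the measure $\sigma$ in \eqref{eq:up} is optimal and that the double integral vanishes. Thus for $\nu$-a.e.\ $y$, the coordinates $x_1,\ldots,x_N$ are independent, square integrable random vectors under $P^y$ whose sum is the constant $Ny$. Their variances add up to zero, so each $\gamma_j^y$ is the Dirac mass at its mean $S_j(y)$. Hence $\gamma_j=(S_j\times\Id)_\#\nu$ and $\sigma=(S_1,\ldots,S_N)_\#\nu$.

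Finally, let $\sigma$ be any solution of \eqref{MMm}. The right side of \eqref{eq:down} equals $\inf F$, so $\nu:=A_\#\sigma$ minimizes $F$ and $\gamma_j:=(\pi_j\times A)_\#\sigma\in\Opt_m(\mu_j,\nu)$. By the previous paragraph $\gamma_j=(S_j\times\Id)_\#\nu$, that is, $x_j=S_j(A(x))$ for $\sigma$-a.e.\ $x$. Therefore $\sigma=(S_1,\ldots,S_N)_\#\nu$.
\end{proof}

\section{Uniqueness of the partial barycenter}\label{sec:uniqueness}

\subsection{Outline of the proof}
Existence follows from compactness. For uniqueness we proceed as follows.
\begin{enumerate}[(I)]
\item We complete an optimal partial plan from $\mu_j$ to $\nu$, at no cost, to a plan from all of $\mu_j$ to some $\eta_j\geq\nu$.
\item By averaging, we see that the completed plans are the same for all minimizers $\nu$.
\item By rescaling, we see that $\nu=\bigwedge_j\eta_j$.
\end{enumerate}

\subsection{Two preliminary lemmas}

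\begin{lem}\label{lem:restrict}
Let $\M(\mu)=\M(\eta)$, let $0\leq t\leq1$, and suppose that $\nu\in\Pm$ satisfies $\nu\leq t\eta$. Then $\MKm(\mu,\nu)\leq t\,\MK(\mu,\eta)$.
\end{lem}

\begin{proof}
Write $\nu=h\eta$ with $0\leq h\leq t$, and take $\gamma\in\Opt(\mu,\eta)$. The plan $h(y)\,\gamma(dx,dy)$ has second marginal $\nu$. It is dominated by $t\gamma$, so its first marginal is at most $\mu$ and its cost is at most $t\,\C_2(\gamma)$.
\end{proof}

\begin{lem}\label{lem:graph}
Let $\gamma^0$ and $\gamma^1$ have the same absolutely continuous first marginal $\mu$. If, for some $0<s<1$, the plan $(1-s)\gamma^0+s\gamma^1$ is optimal in \eqref{OT} between its own marginals, then $\gamma^0=\gamma^1$.
\end{lem}

\begin{proof}
By Brenier's theorem this plan is concentrated on the graph of a map $T$. Then so are $\gamma^0$ and $\gamma^1$, and both must equal $(\Id\times T)_\#\mu$.
\end{proof}

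\subsection{Proof of uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V:=\inf_{\Pm}F$, which is finite.

We first check that $V$ is attained. Take a minimizing sequence $\nu^k$ and plans $\gamma_j^k\in\Opt_m(\mu_j,\nu^k)$. Since $\int|y|^2\,d\nu^k\leq2\int|x|^2\,d\mu_1+2F(\nu^k)$, these plans have bounded second moments. By Prokhorov's theorem they converge weakly, along a subsequence, to plans $\gamma_j$ of mass $m$ with $(\pi_1)_\#\gamma_j\leq\mu_j$ and with a common second marginal $\nu$. Lower semicontinuity of the second moment and of $\C_2$ gives $\nu\in\Pm$ and $F(\nu)\leq\sum_j\C_2(\gamma_j)\leq V$.

Now let $\nu^0$ and $\nu^1$ be minimizers, and choose any $\gamma_j^i\in\Opt_m(\mu_j,\nu^i)$, for $i=0,1$ and $1\leq j\leq N$.

\smallskip
(I) Let $\rho_j^i:=\mu_j-(\pi_1)_\#\gamma_j^i\geq0$ be the unused part of $\mu_j$, and define
\begin{equation}\label{eq:completion}
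\hat\gamma_j^i:=\gamma_j^i+(\Id\times\Id)_\#\rho_j^i,\qquad \eta_j^i:=\nu^i+\rho_j^i.
\end{equation}
The plan $\hat\gamma_j^i$ has marginals $\mu_j$ and $\eta_j^i\geq\nu^i$, and it has the same cost as $\gamma_j^i$. In particular $\sum_j\C_2(\hat\gamma_j^i)=V$.

\smallskip
(II) The plan $\hat\gamma_j:=\frac12(\hat\gamma_j^0+\hat\gamma_j^1)$ has marginals $\mu_j$ and $\eta_j:=\frac12(\eta_j^0+\eta_j^1)$, and $\eta_j\geq\frac12(\nu^0+\nu^1)$. By Lemma~\ref{lem:restrict} with $t=1$,
\begin{equation}\label{eq:chain}
V\leq F\Big(\frac{\nu^0+\nu^1}{2}\Big)\leq\sum_{j=1}^N\MK(\mu_j,\eta_j)\leq\sum_{j=1}^N\C_2(\hat\gamma_j)=V.
\end{equation}
Equality holds throughout, so $\hat\gamma_j\in\Opt(\mu_j,\eta_j)$ for every $j$. Lemma~\ref{lem:graph} gives $\hat\gamma_j^0=\hat\gamma_j^1$, and hence $\eta_j^0=\eta_j^1=\eta_j$.

\smallskip
(III) Both $\nu^0$ and $\nu^1$ are therefore dominated by $\lambda:=\bigwedge_j\eta_j$. Suppose that $\M(\lambda)>m$, and let $t:=m/\M(\lambda)<1$. Then $t\lambda\in\Pm$ and $t\lambda\leq t\eta_j$ for every $j$, so by Lemma~\ref{lem:restrict} and \eqref{eq:chain},
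\[
V\leq F(t\lambda)\leq t\sum_{j=1}^N\MK(\mu_j,\eta_j)=tV.
\]
This forces $V=0$. But then each $\hat\gamma_j$ is concentrated on the diagonal, so $\eta_j=\mu_j$ and $\lambda=\mu_\wedge$, contradicting $\M(\mu_\wedge)\leq m$. Thus $\M(\lambda)\leq m$. As $\nu^i\leq\lambda$ and $\M(\nu^i)=m$, we conclude that
\begin{equation}\label{eq:minimum}
\nu^0=\bigwedge_{j=1}^N\eta_j=\nu^1.
\end{equation}
Finally, \eqref{eq:completion} now yields $\rho_j^0=\rho_j^1$, and then $\gamma_j^0=\gamma_j^1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Theorem~\ref{thm:main} there is exactly one choice of $\nu,\gamma_1,\ldots,\gamma_N$ in Proposition~\ref{prop:connection}. It determines the maps $S_j$ up to a $\nu$-null set, so $(S_1,\ldots,S_N)_\#\nu$ is the one and only solution of \eqref{MMm}.
\end{proof}

\section{A further property of the optimal cost}\label{sec:convexity}

Figalli's proof for two marginals goes through strict convexity of the optimal cost as a function of $m$, and \cite{KP15} explains why his method does not directly extend to more marginals. The property itself does extend. Write $V(m)$ for the minimum in \eqref{BCm}; by Section~\ref{sec:connection}, the minimum in \eqref{MMm} is $2NV(m)$.

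\begin{prop}
If the $\mu_j$ are absolutely continuous, then $V$ is strictly convex on $[\M(\mu_\wedge),\min_j\M(\mu_j)]$.
\end{prop}

\begin{proof}
Take $m^0\neq m^1$ in this interval and $0<s<1$. Let $\nu^i$ be the partial barycenter of mass $m^i$, and define $\hat\gamma_j^i$ and $\eta_j^i$ by \eqref{eq:completion}. A superscript $s$ will denote the convex combination with weights $1-s$ and $s$. Since $\nu^s$ has mass $m^s$ and $\nu^s\leq\eta_j^s$, Lemma~\ref{lem:restrict} gives
\[
V(m^s)\leq\sum_{j=1}^N\MK(\mu_j,\eta_j^s)\leq\sum_{j=1}^N\C_2(\hat\gamma_j^s)=(1-s)V(m^0)+sV(m^1).
\]
If equality held throughout, Lemma~\ref{lem:graph} would give $\eta_j^0=\eta_j^1$ for all $j$. But $\nu^i=\bigwedge_j\eta_j^i$ by \eqref{eq:minimum}, applied with mass $m^i$. We would get $\nu^0=\nu^1$, which is impossible as the masses differ.
\end{proof}

\section{Extension to other cost functions}\label{sec:costs}

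Section~\ref{sec:uniqueness} used very little about the quadratic cost. Let $\mu_1,\ldots,\mu_N$ be measures on a compact metric space $X$, and let $c_j:X\times X\to[0,\infty)$ be continuous. Assume the following for each $j$.
\begin{description}
\item[{[A1]}] $c_j(x,y)=0$ if and only if $x=y$.
\item[{[A2]}] For every $\eta$ with $\M(\eta)=\M(\mu_j)$, every $c_j$-optimal plan from $\mu_j$ to $\eta$ is concentrated on the graph of a Borel map $X\to X$.
\end{description}
Let $\mathcal T_{c_j,m}$ denote the minimum in \eqref{OTm} with $c_j(x,y)$ in place of $|x-y|^2$.

\begin{thm}\label{thm:general}
Under \textup{[A1]} and \textup{[A2]}, if $\M(\bigwedge_j\mu_j)\leq m\leq\min_j\M(\mu_j)$, then $\sum_j\mathcal T_{c_j,m}(\mu_j,\nu)$ has exactly one minimizer $\nu$ among measures of mass $m$ on $X$. The optimal partial plans from the $\mu_j$ to $\nu$ are also unique.
\end{thm}

\begin{proof}
Repeat the proof of Theorem~\ref{thm:main}. Compactness of $X$ replaces the moment bound. Lemma~\ref{lem:restrict} uses only $c_j\geq0$, and [A2] replaces Brenier's theorem in Lemma~\ref{lem:graph}. By [A1], the completion in (I) costs nothing, and the plans of zero cost in (III) lie on the diagonal.
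\end{proof}

Condition [A2] holds when $X\subset\R^n$ is a closed ball, $\mu_j$ is absolutely continuous, $c_j$ is $C^1$, and $y\mapsto D_xc_j(x,y)$ is injective for each $x$ (see \cite[Section 1.3]{San15}). This includes the costs $|x-y|^p$ with $p>1$. So in this setting, uniqueness of the barycenter does not require the second order hypotheses of \cite[Theorem 5.1]{KP15}.

\begin{rmk}
Consider \eqref{MMm} with the cost $c(x)=\min_{y\in X}\sum_jc_j(x_j,y)$, and let $\bar y(x)$ be a Borel choice of minimizing point. Then \eqref{eq:down} holds with $\bar y$ in place of $A$ and $1$ in place of $2N$, while \eqref{eq:up} becomes $F(\nu)\geq\C(\sigma)$. Hence for any solution $\sigma$, the plans $(\pi_j\times\bar y)_\#\sigma$ are the unique plans of Theorem~\ref{thm:general}, and all solutions have the same marginals. The solution is therefore unique whenever the multi-marginal problem with these fixed marginals has a unique solution. Sufficient conditions for this are given in \cite{Pas14}.
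\end{rmk}

\end{document}
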